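# Characteristic Formulae for Session Types: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Session subtyping can be decided by a model checker: Lange and Yoshida associate with each session type a modal $\mu$-calculus formula whose models are exactly its supertypes (or its subtypes). We give a short new proof of this theorem, for the same formulae and the same semantics. We measure how many steps a subtyping check takes to fail, counting each unfolding as a step. One structural induction then shows that the formula accepts a type when the check never fails and rejects it otherwise. The proof needs no compositionality lemma, no unfolding law for fixpoint formulae, and no finiteness of state spaces.

## 1 Introduction

**Motivations.** A session type [8] prescribes the messages that a program exchanges over a channel, and subtyping [6] says when one such prescription may stand in for another. The main theorem of Lange and Yoshida [11, Theorem 1] turns this coinductive relation into a model checking problem. It translates a type $T$, constructor by constructor, into a formula satisfied by precisely the supertypes of $T$. A symmetric translation gives the subtypes.

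The difficulty lies in recursion. A recursive type is understood by unfolding it, whereas a fixpoint formula is understood through its approximants, and these need not be translations of types. The proof in [11, Appendix A] bridges this gap with four auxiliary relations and five lemmas. It extends subtyping and satisfaction to open terms and stratifies both extensions. It then shows, using finiteness of state spaces, that each is the limit of its strata. Finally it establishes unfolding laws and compositionality, and compares the strata by induction.

We avoid these steps by asking less of an approximant. It must accept every supertype, but it need only reject the types for which the subtyping check fails early. This property holds of $\top$ at the lowest level, it is preserved by choices, and it improves at each unfolding.

**Example.** Consider a clock that ticks forever, together with the formula for its supertypes:

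$$T=\mathtt{rec}\,\mathbf x.\,!\mathit{tick}.\mathbf x \qquad\qquad \nu\mathbf x.\,\langle !\mathit{tick}\rangle\mathbf x .$$

The $n$th approximant is $\psi_n=\langle !\mathit{tick}\rangle^n\top$. Let $V_m$ be the type that sends $m$ ticks and ends. Both $V_n$ and $V_{n+1}$ satisfy $\psi_n$, yet they have no common subtype, so $\psi_n$ does not describe the supertypes of any type. Still, $\psi_n$ holds of every supertype of $T$, such as $\mathtt{rec}\,\mathbf y.\{!\mathit{tick}.\mathbf y\oplus{!\mathit{stop}}.\mathtt{end}\}$, and it rejects $V_m$ whenever $m<n$. Each $V_m$ is therefore rejected by some approximant, which is all that the theorem requires.

**Contribution & synopsis.** In § 2 we recall session types and express subtyping as the absence of a reachable local mismatch (Lemma 1). In § 3 we recall the logic and the translation, state our invariant (Lemma 2), and deduce the theorem of [11] in full. In § 4 we compare the argument with earlier ones and credit its ingredients. Appendix A contains complete proofs of the two lemmas, which rely on no external result.

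## 2 Session types and subtyping

The types and the subtyping relation are those of [11].

### 2.1 Session types

Fix a finite alphabet of messages. Let $\mathcal A$, ranged over by $\alpha$, be the set of *actions*: the outputs $!a$ and the inputs $?a$, for $a$ in the alphabet. Types are generated by

$$T ::= \mathtt{end}\ \mid\ \bigoplus_{i\in I}\,!a_i.T_i\ \mid\ \mathop{\&}_{i\in I}\,?a_i.T_i\ \mid\ \mathtt{rec}\,\mathbf x.T\ \mid\ \mathbf x$$

where $I$ is finite and non-empty and the $a_i$ are pairwise distinct. The second and third forms are *choices*. We let $\maltese$ range over $\{\oplus,\&\}$, write $\overline{\maltese}$ for the other operator, and write a choice as $\maltese_{i\in I}\,\alpha_i.T_i$. Types are *contractive*: they have no subterm $\mathtt{rec}\,\mathbf x_1.\cdots\mathtt{rec}\,\mathbf x_m.\mathbf x_1$ with $m\ge1$. The set of closed types is $\mathcal T_c$.

The *unfolding* of a closed type $\mathtt{rec}\,\mathbf x.T$ is $T[\mathtt{rec}\,\mathbf x.T/\mathbf x]$. By contractiveness it has one leading $\mathtt{rec}$ fewer. Hence finitely many unfoldings turn any $T\in\mathcal T_c$ into a type $\mathit{unfold}(T)$ that is $\mathtt{end}$ or a choice.

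We write $T\xrightarrow{\alpha}T'$ when $\mathit{unfold}(T)$ is a choice with a branch $\alpha.T'$. This is the transition system of [11]. It is deterministic: $T$ and $\alpha$ determine $T'$. We write $\mathit{act}(T)$ for the set of actions that $T$ can perform.

### 2.2 Subtyping for session types

**Definition 1 (Subtyping).** Fix $\maltese\in\{\oplus,\&\}$ and consider the rules

$$\frac{I\subseteq J\qquad \forall i\in I:\ T_i\unlhd U_i}{\maltese_{i\in I}\,\alpha_i.T_i\ \unlhd\ \maltese_{j\in J}\,\alpha_j.U_j}
\qquad
\frac{}{\mathtt{end}\unlhd\mathtt{end}}
\qquad
\frac{J\subseteq I\qquad \forall j\in J:\ T_j\unlhd U_j}{\overline{\maltese}_{i\in I}\,\alpha_i.T_i\ \unlhd\ \overline{\maltese}_{j\in J}\,\alpha_j.U_j}$$

A relation $\mathcal R$ on $\mathcal T_c$ is a *simulation* if, for each $(T,U)\in\mathcal R$, the pair $(\mathit{unfold}(T),\mathit{unfold}(U))$ is the conclusion of a rule instance whose premises lie in $\mathcal R$. The relation $\unlhd^{\maltese}$ is the largest simulation.

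This spells out the coinductive, equi-recursive reading of the rules, in the manner of [6]. The subtype relation $\le$ is $\unlhd^{\oplus}$, and the symmetry of the rules makes $\unlhd^{\&}$ its inverse. From now on $\maltese$ is fixed but arbitrary.

We next view the rules as a search for a mismatch.

**Definition 2 (Distance to a clash).** Let $T,U\in\mathcal T_c$. When $T$ is $\mathtt{end}$ or a choice, we say that $U$ *fits* $T$ if

- $T=\mathtt{end}$ and $\mathit{act}(U)=\emptyset$; or
- $T$ is a $\maltese$-choice and $\mathit{act}(T)\subseteq\mathit{act}(U)$; or
- $T$ is a $\overline{\maltese}$-choice and $\emptyset\ne\mathit{act}(U)\subseteq\mathit{act}(T)$.

The pair $(T,U)$ is a *clash* if $T$ is $\mathtt{end}$ or a choice and $U$ does not fit $T$. The *steps* between pairs of closed types are

$$\begin{aligned}
(\mathtt{rec}\,\mathbf x.T,\ U)&\rightsquigarrow(T[\mathtt{rec}\,\mathbf x.T/\mathbf x],\ U)\\
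(T,U)&\rightsquigarrow(T',U')\qquad\text{if $T$ is a choice, } T\xrightarrow{\alpha}T'\text{ and }U\xrightarrow{\alpha}U'.
\end{aligned}$$

The *distance* $d(T,U)$ is the least number of steps from $(T,U)$ to a clash, or $\infty$ if no clash is reachable.

Unfolding the left-hand type costs a step. A pair $(\mathtt{rec}\,\mathbf x.T,U)$ is not a clash and has exactly one successor, so

$$d(\mathtt{rec}\,\mathbf x.T,\ U)=1+d(T[\mathtt{rec}\,\mathbf x.T/\mathbf x],\ U).\tag{1}$$

**Lemma 1.** *For all $T,U\in\mathcal T_c$: $\ T\unlhd^{\maltese}U\iff d(T,U)=\infty$.*

*Proof.* By comparing Definitions 1 and 2, see Appendix A.1. ∎

## 3 Characteristic formulae for subtyping

### 3.1 Modal $\mu$-calculus

We use the same fragment of the modal $\mu$-calculus [9] as [11]:

$$\phi::=\top\mid\bot\mid\phi\wedge\phi\mid\phi\vee\phi\mid[\alpha]\phi\mid\langle\alpha\rangle\phi\mid\nu\mathbf x.\phi\mid\mathbf x .$$

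For $A\subseteq\mathcal A$, the formula $[A]\phi$ abbreviates $\bigwedge_{\alpha\in A}[\alpha]\phi$. The *approximants* of a fixpoint formula are

$$(\nu\mathbf x.\phi)^0=\top,\qquad(\nu\mathbf x.\phi)^{n+1}=\phi[(\nu\mathbf x.\phi)^n/\mathbf x].$$

Satisfaction relates closed types to closed formulae. The constants and Boolean connectives have their usual meaning, and

$$\begin{array}{lcl}
U\models[\alpha]\phi&\text{iff}&U'\models\phi\text{ for every }U'\text{ with }U\xrightarrow{\alpha}U',\\
U\models\langle\alpha\rangle\phi&\text{iff}&U'\models\phi\text{ for some }U'\text{ with }U\xrightarrow{\alpha}U',\\
U\models\nu\mathbf x.\phi&\text{iff}&U\models(\nu\mathbf x.\phi)^n\text{ for every }n\ge0.
\end{array}$$

These defining clauses are the only facts about $\models$ that we use.

### 3.2 Characteristic formulae

**Definition 3 (Characteristic formulae [11]).** For a possibly open type $T$, the formula $F(T,\maltese)$, abbreviated $F(T)$, is given by

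$$F(T)=\begin{cases}
\bigwedge_{i\in I}\langle\alpha_i\rangle F(T_i)&\text{if }T=\maltese_{i\in I}\,\alpha_i.T_i\\[3pt]
\big(\bigwedge_{i\in I}[\alpha_i]F(T_i)\big)\wedge\big(\bigvee_{i\in I}\langle\alpha_i\rangle\top\big)\wedge[\mathcal A\setminus\{\alpha_i\mid i\in I\}]\bot&\text{if }T=\overline{\maltese}_{i\in I}\,\alpha_i.T_i\\[3pt]
[\mathcal A]\bot&\text{if }T=\mathtt{end}\\[3pt]
\nu\mathbf x.F(T')&\text{if }T=\mathtt{rec}\,\mathbf x.T'\\[3pt]
\mathbf x&\text{if }T=\mathbf x.
\end{cases}$$

The following notion is the invariant of the proof.

**Definition 4 (Accuracy).** Let $k\ge0$. A closed formula $\phi$ is *$k$-accurate* for $T\in\mathcal T_c$, written $\phi\approx_kT$, if both implications below hold for every $U\in\mathcal T_c$:

$$d(T,U)=\infty\quad\Longrightarrow\quad U\models\phi\quad\Longrightarrow\quad d(T,U)\ge k .$$

Three properties are immediate, the last one from (1):

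- **(A1)** $\top\approx_0T$.
- **(A2)** If $\phi\approx_kT$ and $m\le k$, then $\phi\approx_mT$.
- **(A3)** If $\phi\approx_kT[\mathtt{rec}\,\mathbf x.T/\mathbf x]$, then $\phi\approx_{k+1}\mathtt{rec}\,\mathbf x.T$.

Below, $\sigma$ maps a finite set of variables to closed types, and $\theta$ maps the same set to closed formulae. We write $T\sigma$ and $\phi\theta$ for the corresponding substitutions of free occurrences. Only closed terms are substituted, so no variable can be captured. We write $\theta\approx_k\sigma$ when $\theta(\mathbf x)\approx_k\sigma(\mathbf x)$ for every $\mathbf x$ in the domain.

Lemma 2 says that the translation preserves accuracy. The theorem is its instance for closed types.

**Lemma 2.** *If $\theta\approx_k\sigma$ and their domain contains the free variables of $T$, then $F(T)\theta\approx_kT\sigma$.*

*Proof.* By structural induction on $T$, see Appendix A.2. For a recursive type, (A1)–(A3) show that the $n$th approximant is $\min(n,k)$-accurate. ∎

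**Theorem 1 (Lange and Yoshida [11]).** *For $\maltese\in\{\oplus,\&\}$ and all $T,U\in\mathcal T_c$:*

$$T\unlhd^{\maltese}U\iff U\models F(T,\maltese).$$

*Proof.* Lemma 2 with empty substitutions gives $F(T)\approx_kT$ for every $k$. Hence $U\models F(T)$ iff $d(T,U)=\infty$. By Lemma 1, this is equivalent to $T\unlhd^{\maltese}U$. ∎

**Corollary 1.** *For all $T,U\in\mathcal T_c$: $\ T\le U\iff U\models F(T,\oplus)\iff T\models F(U,\&)$.*

*Proof.* Apply Theorem 1 to $\unlhd^{\oplus}$ and to its inverse $\unlhd^{\&}$. ∎

**Example 1.** Take $\maltese=\oplus$, with $T$, $V_m$ and $\psi_n$ as in § 1. Each tick costs one unfolding and one transition. A last unfolding reaches the clash $(!\mathit{tick}.T,\mathtt{end})$, so $d(T,V_m)=2m+1$. The fact $\psi_3\approx_3T$ forces $\psi_3$ to reject $V_0$. It says nothing about $V_1$, which is rejected, or about $V_3$, which is accepted. Because of this slack, the proof never has to determine the exact models of an approximant.

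## 4 Related work and conclusions

**Related work.** Characteristic formulae go back to Graf and Sifakis [7] for finite processes and to Steffen [13] for finite-state ones. Theorem 1 and the translation are due to Lange and Yoshida [11], whose proof follows [13]. We know of no other published proof of this theorem.

Müller-Olm [12] and Aceto et al. [1] derive characteristic formulae directly from the fixpoint definition of a behavioural relation. Their arguments are short for a system of equations with one variable per state, interpreted by its greatest solution. To reach Theorem 1 that way, one must also prove that the approximant semantics yields greatest fixpoints, and that the nested formula $F(T)$ solves the system associated with $T$. A direct coinductive proof meets similar obligations. To show that $\{(T,U)\mid U\models F(T)\}$ is a simulation, it uses the law $\nu\mathbf x.\phi\equiv\phi[\nu\mathbf x.\phi/\mathbf x]$, which for approximants needs a continuity or finiteness argument. It also uses that $F$ commutes with substitution, and the converse inclusion takes a further induction. Lemma 2 gives both directions without these facts.

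The ingredients of our argument are known. Lemma 1 is a variant of the reachability criterion of Kozen, Palsberg and Schwartzbach [10], which was adapted to session types in [11, § 5.2] and by Udomsrirungruang and Yoshida [14]. Our variant makes unfolding a separate step, as do the algorithmic rules of Gay and Hole [6]. Finite approximations of recursive types were used by Amadio and Cardelli [3]. Lemma 2 has the form of the fundamental lemma of a step-indexed logical relation, a technique of Appel and McAllester [4] and Ahmed [2], where charging a step for an unfolding is standard. The two implications of Definition 4 also resemble the soundness and violation-completeness of monitors synthesised from fixpoint formulae [5]. Our contribution is the invariant of Definition 4 and the resulting proof.

**Conclusions.** The correctness of characteristic formulae for session types follows from a reachability reading of subtyping and one structural induction with three cases. Satisfaction is neither stratified nor extended to open formulae, and the number of states of a type plays no role. Since unfolding itself raises the index, the induction never asks whether a variable is guarded. Nested, consecutive and vacuous binders are thus all handled by the same case.

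## A Appendix: Proofs

### A.1 Subtyping and clashes

**Lemma 1.** *For all $T,U\in\mathcal T_c$: $\ T\unlhd^{\maltese}U\iff d(T,U)=\infty$.*

*Proof.* A choice has at least one action, and its actions all have the same direction. So $\mathit{act}(U)$ determines the outermost constructor of $\mathit{unfold}(U)$, and the inclusions in Definition 2 are the side conditions of the rules. Thus, when $T$ is $\mathtt{end}$ or a choice:

> $(\ast)$ The pair $(T,\mathit{unfold}(U))$ is the conclusion of a rule instance iff $U$ fits $T$. The premises of that instance are then exactly the successors of $(T,U)$.

$(\Rightarrow)$ Let $T\unlhd^{\maltese}U$. If $T$ starts with $\mathtt{rec}$, the pair is not a clash, and its successor is in $\unlhd^{\maltese}$ because the step leaves $\mathit{unfold}(T)$ unchanged. Otherwise, by $(\ast)$, the pair is not a clash and all its successors are in $\unlhd^{\maltese}$. Hence no clash is reachable from a pair in $\unlhd^{\maltese}$.

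$(\Leftarrow)$ The relation $\mathcal R=\{(T,U)\mid d(T,U)=\infty\}$ is closed under steps and contains no clash. If $(T,U)\in\mathcal R$, then finitely many unfolding steps give $(\mathit{unfold}(T),U)\in\mathcal R$. By $(\ast)$, the pair $(\mathit{unfold}(T),\mathit{unfold}(U))$ is the conclusion of a rule instance with premises in $\mathcal R$. So $\mathcal R$ is a simulation. ∎

### A.2 Accuracy of the translation

**Lemma 2.** *If $\theta\approx_k\sigma$ and their domain contains the free variables of $T$, then $F(T)\theta\approx_kT\sigma$.*

*Proof.* By structural induction on $T$, for all $k$, $\sigma$ and $\theta$ at once.

**Case $T=\mathbf x$.** The claim is $\theta(\mathbf x)\approx_k\sigma(\mathbf x)$, which is assumed.

**Case $T$ is $\mathtt{end}$ or a choice.** Let $\alpha_i.T_i$, for $i\in I$, be the branches of $T$, with $I=\emptyset$ for $\mathtt{end}$. Definition 3 gives

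$$U\models F(T)\theta\iff U\text{ fits }T\sigma,\ \text{ and }\ U'\models F(T_i)\theta\text{ whenever }i\in I\text{ and }U\xrightarrow{\alpha_i}U'.\tag{2}$$

Indeed, for $\mathtt{end}$, both sides say that $\mathit{act}(U)=\emptyset$. For a $\maltese$-choice, determinism makes $\langle\alpha_i\rangle\phi$ equivalent to $\langle\alpha_i\rangle\top\wedge[\alpha_i]\phi$. For a $\overline{\maltese}$-choice, the first conjunct is the condition on the $U'$, and the other two together say that $U$ fits $T\sigma$.

The successors of $(T\sigma,U)$ are the pairs $(T_i\sigma,U')$ with $U\xrightarrow{\alpha_i}U'$. By the induction hypothesis, $F(T_i)\theta\approx_kT_i\sigma$ for each $i\in I$.

- If $d(T\sigma,U)=\infty$, then $U$ fits $T\sigma$ and every successor has distance $\infty$. So the right-hand side of (2) holds, and $U\models F(T)\theta$.
- If $U\models F(T)\theta$, then by (2) the pair $(T\sigma,U)$ is not a clash and every successor has distance at least $k$. So $d(T\sigma,U)\ge k$.

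**Case $T=\mathtt{rec}\,\mathbf x.T'$.** Put $R=T\sigma$, and let $\psi_n$ be the $n$th approximant of $F(T)\theta$. Let $\sigma'$ and $\theta_n$ be $\sigma$ and $\theta$ updated to send $\mathbf x$ to $R$ and to $\psi_n$, respectively. Since all substituted terms are closed, the unfolding of $R$ is $T'\sigma'$, and $\psi_{n+1}=F(T')\theta_n$. We show by induction on $n$ that

$$\psi_n\approx_{\min(n,k)}R.\tag{3}$$

For $n=0$ this is (A1). Assume (3) for $n$, and put $m=\min(n,k)$. Then $\theta_n\approx_m\sigma'$, by (3) at $\mathbf x$ and by (A2) at the other variables. The structural induction hypothesis for $T'$, at index $m$, gives $\psi_{n+1}\approx_mT'\sigma'$. By (A3), $\psi_{n+1}\approx_{m+1}R$. As $m+1\ge\min(n+1,k)$, (A2) yields (3) for $n+1$.

- If $d(R,U)=\infty$, then by (3) $U$ satisfies every $\psi_n$. So $U\models F(T)\theta$.
- If $U\models F(T)\theta$, then $U\models\psi_k$. So $d(R,U)\ge k$ by (3). ∎
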